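\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\hL}{\widehat{\mathcal L}}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}
\newenvironment{stmt}[2]{\par\medskip\noindent{\sc #1} (#2).\ \slshape}{\par\medskip}
\newenvironment{pf}{\par\noindent{\sc Proof:}\ }{\hfill$\square$\par\medskip}
\newcommand{\sub}[1]{\par\medskip\noindent{\it #1}\ }

\begin{document}

\begin{center}
{\LARGE Hilbert schemes and the elliptic Sklyanin bracket:\\[3pt] all leaves, all degrees}
\end{center}
\begin{center}
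Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\sc Abstract}: A stable bundle of rank $N$ and degree $d$ on an elliptic curve $\Sigma$ defines a Sklyanin bracket. For $d=1$, Hurtubise and Markman identified its generic finite dimensional leaves with reduced Hilbert schemes by separating variables. We show that for every $d$, every finite dimensional leaf, taken modulo scalars, is birationally symplectomorphic to a reduced Hilbert scheme of points on $\Sigma\times\C^*$. The spectral invariants always form an algebraically integrable system. The variables can be separated on the spectral curve if and only if $d\equiv\pm1$ modulo the greatest common divisor of the multiplicities of the elementary divisors. This condition first fails in rank ten.
\end{quote}

\section*{1. Introduction}

Our purpose is to determine how far the description of the elliptic Sklyanin systems by points on a surface extends. In many systems of Lax type, a point of phase space is encoded by $g$ points on a spectral curve of genus $g$, and the curves lie in a symplectic surface. This gives two things at once: a birational symplectomorphism with a Hilbert scheme of the surface, and a separation of variables in the sense of [Sk]. For the rational $r$-matrix see [AHH, Sc].

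The elliptic $r$-matrices [BD] correspond to stable bundles $E$ of coprime rank $N$ and degree $d$ on an elliptic curve $\Sigma$. Hurtubise and Markman [HM1] identified the Sklyanin bracket with the Mukai bracket for sheaves on a ruled surface. They deduced that a generic leaf is, up to a finite cover, birational to a Hilbert scheme reduced by $\C^*$ ([HM1], 3.33--3.35). Two hypotheses enter their construction. The degree is one, so that the spectral line bundle has a single section. The spectral curve is smooth, which fails on the smaller leaves.

The leaves were later classified for all $d$ by Hua and Polishchuk [HP]. A leaf is specified by the exponents of the elementary divisors of the loop at its singular points. Complete integrability was proved for reductive groups in [HM2], under technical assumptions on these exponents. Rains [R] related leaves of moduli of sheaves to sheaves on blown up surfaces. For meromorphic Hitchin systems, integrability on arbitrary leaves is studied in [LL].

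We remove both hypotheses. Let $\cL$ be any finite dimensional leaf, taken modulo scalars, and let $2g-2>0$ be its dimension. Let $m$ be the greatest common divisor of the multiplicities with which the exponents occur. It divides $N$, and it equals one on generic leaves. We prove:

\begin{itemize}
\item[a)] $\cL$ is birationally symplectomorphic to $\Hilb_g(\Sigma\times\C^*)/\!/\C^*$ (Theorem 3.8). So leaves of equal dimension are birationally symplectomorphic, whatever their rank, degree and exponents.
\item[b)] The spectral invariants form an algebraically integrable system on every leaf (Theorem 4.9).
\item[c)] The variables can be separated on the spectral curve if and only if $d\equiv\pm1\pmod m$ (Theorems 4.9 and 5.3).
\end{itemize}

Thus the theorem of [HM1] holds in full on every leaf when $d=\pm1$, when $N$ is prime, and when $N\le9$. In general its two conclusions come apart. For $N=10$ and $d=3$ there is a leaf of dimension $50$ which is birational to a Hilbert scheme but has no such separation of variables.

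Because of c), statement a) needs other coordinates. We use the zeros of the principal minors with respect to two well chosen flags. This idea comes from the coordinates on monopole spaces and Yangians in [GKLO]. Elliptic versions, for Borel reductions of split bundles of degree zero, appear in [FMP, Ka]. Birational Poisson maps between related elliptic brackets go back to [Po]. Our residue computations follow the method of Krichever and Phong [KP]. The pencil argument for c) is in the tradition of Franchetta type theorems for linear systems [Ci, CvG, W]. The trigonometric and rational cases are not treated here.

Section 2 describes the leaves and their symplectic form. Section 3 proves a). Section 4 treats the spectral curves and proves b) and the positive half of c). Section 5 gives the obstruction.

\section*{2. The leaves and their symplectic form}

Fix a complex elliptic curve $\Sigma$ with function field $K$ and a nonzero holomorphic form $dz$. We write $\zeta$ for a local coordinate centred at the point under discussion. Let $E$ be stable of rank $N\ge2$ and degree $d$ prime to $N$. By [At], such a bundle is simple and is determined by its rank and determinant, and its bundle of traceless endomorphisms has no cohomology. Hence the traceless part of a repartition (ad\`ele) $\chi$ of $\End E$ is uniquely a sum $P_+\chi+P_-\chi$ of traceless terms, with $P_+\chi$ a global meromorphic section and $P_-\chi$ holomorphic at every point.

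Let $D$ be a divisor of degree $k>0$ and put $E'=E(-D)$. A covector at $\phi\in\Hom(E',E)$ is represented by a repartition $\psi$ of $\Hom(E,E')$, through $\langle\psi,v\rangle=\sum\res\tr(\psi v)\,dz$. The Sklyanin bracket is given by
\[
\Pi(\psi)=P_+(\phi\psi)\,\phi-\phi\,P_+(\psi\phi)=-P_-(\phi\psi)\,\phi+\phi\,P_-(\psi\phi); \tag{2.1}
\]
see [HM1, (3.23)] and [HP, \S2]. Up to multiplication by scalar functions, the finite dimensional leaves of the loop group are the leaves of injective maps $\phi$ in these spaces [HM1, (2.14)].

Near a point $x$, an injective $\phi$ is $\diag(\zeta^{\mu_{x,1}},\dots,\zeta^{\mu_{x,N}})$ in suitable frames, with {\it exponents} $\mu_{x,1}\le\dots\le\mu_{x,N}$. After dividing by a scalar section and changing $D$, we may assume that $\mu_{x,1}=0$ for all $x$. Let $X$ be the finite set of points where some exponent is nonzero. We assume $X\neq\emptyset$, which only excludes the scalar loops. Put
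\[
\ell_{x,i}=\mu_{x,1}+\dots+\mu_{x,i},\qquad X_i=\sum_x\ell_{x,i}\,x,\qquad n_i=ik-\deg X_i,\qquad n=\sum_{i=1}^{N-1}n_i,
\]
and $g=n+1$. All $i\times i$ minors of $\phi$ vanish on $X_i$, and $X_N\sim ND$. We have $n_0=n_N=0$ and
\[
2n_i-n_{i-1}-n_{i+1}=\sum_x(\mu_{x,i+1}-\mu_{x,i}). \tag{2.2}
\]
So $n_i$ is concave in $i$, and positive for $0<i<N$. Let $m$ be the greatest common divisor of the numbers $\#\{i:\mu_{x,i}=j\}$, for $x\in X$ and $j\ge 0$. The right side of (2.2) vanishes unless $m\mid i$. Therefore $n=m\sum_jn_{jm}$, and $m$ divides both $N$ and $n$.

Let $\cL\subset\mathbb P\Hom(E',E)$ be the set of maps with the given exponents. Let $\hL\subset\Hom(E',E)$ be its $N$-fold \'etale cover obtained by fixing $\det\phi$. By [HP, Main Theorem], the leaves modulo scalars are the varieties $\cL$, and the leaves themselves are the components of $\hL$. We shall see that $\hL$ is connected.

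Sending $\phi$ to its image identifies $\cL$ with the set of stable subsheaves of $E$ in relative position $\mu$. All subsheaves in that position form one orbit of the connected group of jets of automorphisms of $E$ along $X$. So $\cL$ is smooth and irreducible, of dimension
\[
\sum_x\sum_{i<j}(\mu_{x,j}-\mu_{x,i})=2n .
\]
The tangent vectors to $\hL$ are the $v$ with $\tr(v\phi^{-1})=0$ which are locally of the form $\xi\phi-\phi\xi'$, with $\xi$ and $\xi'$ holomorphic.

Write $\delta$ for the exterior derivative in the parameters of a family, the point of $\Sigma$ being held fixed.

\begin{stmt}{Lemma}{2.3}
Near each $x\in X$, write $\delta\phi=\xi\phi-\phi\xi'$ with $\xi,\xi'$ holomorphic at $x$. Then the symplectic form of $\hL$ is
\[
\omega=\frac12\sum_{x\in X}\res_x\tr(\xi\wedge\phi\,\xi'\phi^{-1})\,dz. \tag{2.4}
\]
\end{stmt}

\begin{pf}
For tangent vectors $v_i=\xi_i\phi-\phi\xi_i'$, put
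\[
w(v_1,v_2)=\sum_{x\in\Sigma}\res_x\tr(v_1\phi^{-1}\xi_2)\,dz=-\sum_{x\in X}\res_x\tr(\phi\xi_1'\phi^{-1}\xi_2)\,dz .
\]
This does not depend on the choice of $\xi_2$: if $\xi_2\phi=\phi\xi_2'$, the last trace is the holomorphic function $\tr(\xi_1'\xi_2')$. The residue theorem for $\tr(v_1\phi^{-1}v_2\phi^{-1})\,dz$ shows that $w$ is skew, so $w$ is the right side of (2.4). By (2.1), $\Pi(\psi)$ is tangent to $\hL$, with $\xi=-P_-(\phi\psi)$. Since $v\phi^{-1}$ is global and traceless,
\[
w(\Pi\psi,v)=\sum\res\tr\big(v\phi^{-1}P_-(\phi\psi)\big)dz=\sum\res\tr(v\phi^{-1}\phi\psi)\,dz=\langle\psi,v\rangle .
\]
So $w$ is inverse to the bracket.
\end{pf}

Finally, let $\cH_n=\Hilb_{n+1}(\Sigma\times\C^*)/\!/\C^*$. Birationally, this is the variety of unordered tuples of $n+1$ points $(z_\nu,\lambda_\nu)$ with $\sum z_\nu=0$, modulo a common rescaling of the $\lambda_\nu$. Its symplectic form is $\sum\delta\log\lambda_\nu\wedge\delta z_\nu$. One may replace $\Sigma\times\C^*$ by the complement of the zero section in any line bundle, and let $\sum z_\nu$ range over any complete linear system of degree $n+1$. The birational symplectic type does not change, as one sees by choosing a rational section and translating.

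\section*{3. Darboux coordinates from minors}

\sub{3.a. Stable bundles by gluing.} Let $L_1,\dots,L_N$ be line bundles with
\[
\deg(L_1\otimes\dots\otimes L_i)=\lceil id/N\rceil .
\]
Let $Z_1,\dots,Z_{N-1}$ be disjoint finite subsets of $\Sigma$. For $p\in Z_i$, let $y_p$ be the polar part of a map $L_i\to L_{i+1}$ with at most a simple pole at $p$. Define a bundle $V(L,Z,y)$ inside $\bigoplus L_i\otimes K$ as follows. Away from the $Z_i$ it is $\bigoplus L_i$. At $p\in Z_i$ it is generated by the $e_j$ with $j\ne i$ and by $e_i+y_p(e_i)$, where $e_j$ generates $L_j$. Such bundles underlie the elliptic zastava of [FMP]. For fixed cardinalities $|Z_i|$, the data form an irreducible variety.

\begin{stmt}{Lemma}{3.1}
If all the $Z_i$ are nonempty, the general $V(L,Z,y)$ is stable.
\end{stmt}

\begin{pf}
Stability is open and $y_p=0$ is allowed, so one example with all $|Z_i|=1$ suffices. We use induction on $N$, the case $N=1$ being trivial. Choose $r,e$ with $0<r<N$ and $Ne-rd=1$. Projection to the first $r$ summands gives an extension
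\[
0\to V_2\to V\to V_1\to0,
\]
where $V_1$ has rank $r$ and degree $e$. For $0\le i\le r$ and $0\le j\le N-r$, the differences
\[
\frac{ie}{r}-\frac{id}{N}=\frac{i}{rN},\qquad e+\frac{j(d-e)}{N-r}-\frac{(r+j)d}{N}=\frac{N-r-j}{N(N-r)}
\]
lie in $[0,1/N]$. Also $id/N$ is not an integer for $0<i<N$. Hence the two terms of each difference have the same ceiling, and $V_1,V_2$ are again bundles of the kind considered. By induction we may take them stable.

The space $\Hom(V_2,V_1)$ is then a line, spanned by some $\sigma$, and it is dual to $\mathrm{Ext}^1(V_1,V_2)$. A nonsplit extension $V$ is stable. Indeed, its Harder--Narasimhan polygon lies under that of $V_1\oplus V_2$, and the triangle between the latter and its chord contains no lattice points except its vertices. So a maximal destabilising subbundle would have the rank and degree of $V_1$, and would split the extension.

If $Z_r=\{p\}$, the extension class pairs with $\sigma$ to give $\res_p(\bar\sigma y_p)\,dz$. Here $\bar\sigma$ is the rational map
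\[
L_{r+1}\dashrightarrow V_2\xrightarrow{\ \sigma\ }V_1\dashrightarrow L_r
\]
defined by the direct sum decompositions. It remains to arrange that $\bar\sigma\ne0$.

Fix $V_2$, and let $W\subset V_2$ be the subbundle generically spanned by the lines $L_{r+1}$ of all its presentations as a glued bundle. For each $a\in\Sigma$ there is $\eta\in\Pic^0\Sigma$ with $t_a^*V_2\otimes\eta\cong V_2$. This isomorphism carries presentations to presentations, so $t_a^*W\otimes\eta\cong W$. Comparing determinants for all $a$ gives $\deg W\cdot\rk V_2=\deg V_2\cdot\rk W$. By coprimality, $W=V_2$. In the same way the projections $V_1\dashrightarrow L_r$ generically span $V_1^*$. So $\bar\sigma\neq0$ for suitable presentations. This is an open condition, and we may move the $Z_i$ so that they are disjoint.
\end{pf}

\sub{3.b. Two flags.} Consider subbundles $E'_1\subset\dots\subset E'_N=E'$ and quotient bundles $E=E^N\to\dots\to E^1$, where $E_i'$ and $E^i$ have rank $i$. Let $A_i(\phi)$ be the determinant of $E'_i\to E^i$, and put $A_0=1$. In frames adapted to the flags, these are the leading principal minors of $\phi$. Say that $\phi$ is in {\it good position} if
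\[
\operatorname{div}A_i=X_i+Z_i\qquad(0<i<N),
\]
where the $Z_i$ are reduced, of degree $n_i+1$, and disjoint from each other and from $X$. We put $Z_0=Z_N=\emptyset$.

\begin{stmt}{Proposition}{3.2}
There are flags for which the general $\phi\in\cL$ is in good position.
\end{stmt}

\begin{pf}
The condition is open on the irreducible variety $\cL$, so it is enough to construct one example. Take general gluing data with $|Z_i|=n_i+1$, and let $V=V(L,Z,y)$. Put
\[
L_i'=L_i(X_{i-1}+Z_{i-1}-X_i-Z_i).
\]
Let $V'\subset V$ be the subsheaf equal to $\bigoplus L_i'$ near $X$ and to $V$ elsewhere. The inclusion has exponents $\mu$.

At $p\in Z_i$, write $y_p(e_i)=ye_{i+1}/\zeta$. The bundles $L_j'$ are generated by $e_i'=\zeta e_i$, $e'_{i+1}=e_{i+1}/\zeta$, and $e_j'=e_j$ for the other $j$. Then $V'$ is generated at $p$ by the $e_j'$ with $j\ne i+1$ and by $e'_{i+1}+e_i'/(y\zeta)$. Moreover
\[
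\deg(L_1'\otimes\dots\otimes L_i')=\lfloor id/N\rfloor-ik .
\]
So $V'$ is a glued bundle of degree $d-Nk$ for the reversed list $L_N',\dots,L_1'$, and its data are general. By Lemma 3.1, both $V$ and $V'$ are stable.

Twist by a line bundle of degree zero so that $V\cong E$. Then $\det V'=\det E(-X_N)\cong\det E'$, and so $V'\cong E'$. Let $E'_i$ be the intersection of $V'$ with the first $i$ summands, and $E^i$ the projection of $V$ to them. The graded pieces are the $L_i'$ and the $L_i$, and $\operatorname{div}A_i=X_i+Z_i$.
\end{pf}

Fix such flags, with graded pieces $L_i'$ and $L_i$, and let $\phi$ be in good position. Near $p\in Z_i$, all the $A_j$ with $j\ne i$ are units. So $\phi=w_-Mw_+$, where $w_-$ and $w_+$ are holomorphic and block lower and upper unipotent, and $M$ is diagonal except for a block
\[
\begin{pmatrix}\alpha&\beta\\ \gamma&\epsilon\end{pmatrix},\qquad \alpha=\frac{A_i}{A_{i-1}},\qquad \Delta=\alpha\epsilon-\beta\gamma=\frac{A_{i+1}}{A_{i-1}},
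\]
in positions $i,i+1$. Since $\alpha(p)=0$, the value $\beta_p=\beta(p)$ is a well defined nonzero element of $\Hom(L'_{i+1},L_i)|_p$. The divisor $Z_i$ moves in a fixed linear system. Thus the pairs $(p,\beta_p)$, $p\in Z_i$, define a point of $\cH_{n_i}$. Write $z_p$ for the position of $p$.

\sub{3.c. The form in these coordinates.}

\begin{stmt}{Proposition}{3.3}
On the locus of good position,
\[
\omega=\sum_{i=1}^{N-1}\sum_{p\in Z_i}\delta\log\beta_p\wedge\delta z_p. \tag{3.4}
\]
\end{stmt}

\begin{pf}
Let $\phi=u_-tu_+$ be the Gauss decomposition in adapted frames, so that $t_i=A_i/A_{i-1}$. The entries of $u_\pm$ are $i\times i$ minors divided by $A_i$. They are therefore holomorphic away from the $Z_i$, in particular along $X$. So we may take
\[
\xi=\delta u_-\,u_-^{-1},\qquad \xi'=-u_+^{-1}(t^{-1}\delta t)u_+-u_+^{-1}\delta u_+
\]
in Lemma 2.3. These are independent of the adapted frames. Hence
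\[
\Theta=-\tr(\xi\wedge\phi\xi'\phi^{-1})=\tr\big(u_-^{-1}\delta u_-\wedge t\,\delta u_+u_+^{-1}t^{-1}\big) \tag{3.5}
\]
is a meromorphic function on $\Sigma$, with values in two-forms. By the residue theorem, $2\omega=\sum_i\sum_{p\in Z_i}\res_p\Theta\,dz$.

Near $p\in Z_i$, substitute $\phi=w_-Mw_+$ in (3.5). The mixed terms vanish, because block diagonal matrices are orthogonal to strictly block triangular ones. What remains is the holomorphic term $\tr(w_-^{-1}\delta w_-\wedge M\delta w_+w_+^{-1}M^{-1})$, plus the contribution of the $2\times2$ block, which is
\[
\frac{\alpha^2}{\Delta}\,\delta\Big(\frac\gamma\alpha\Big)\wedge\delta\Big(\frac\beta\alpha\Big)
=\frac1\Delta\Big(\delta\gamma\wedge\delta\beta+\frac{\delta\alpha}{\alpha}\wedge(\beta\,\delta\gamma-\gamma\,\delta\beta)\Big).
\]
At $p$ we have $\Delta=-\beta\gamma$, and $\delta\alpha/\alpha$ has residue $-\delta z_p$. Therefore
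\[
\res_p\Theta\,dz=2\,\delta\log\beta_p\wedge\delta z_p+\delta z_p\wedge(\delta\log A_{i+1}-\delta\log A_{i-1})(p).
\]
The residue theorem for $\delta\log A_i\wedge\delta\log A_{i+1}\,dz$ gives
\[
\sum_{p\in Z_i}\delta z_p\wedge\delta\log A_{i+1}(p)=\sum_{p\in Z_{i+1}}\delta z_p\wedge\delta\log A_i(p).
\]
So the second terms cancel when we sum over $i$ and $p$.
\end{pf}

\sub{3.d. The birational isomorphism.}

\begin{stmt}{Proposition}{3.6}
The map $\cL\dashrightarrow\cH_{n_1}\times\dots\times\cH_{n_{N-1}}$ is a birational symplectomorphism.
\end{stmt}

\begin{pf}
The dimensions agree and the map is symplectic by (3.4). So it suffices to prove injectivity. Suppose that $\phi$ and $\tilde\phi$ have the same $Z_i$, and that $\tilde\beta_p=c_i\beta_p$ for $p\in Z_i$. Then $\tilde t_i=\tau_it_i$ for constants $\tau_i$. Choose a constant invertible diagonal matrix $\kappa$ with $\kappa_{i+1}/\kappa_i=\tau_{i+1}/c_i$, and set
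\[
\rho=\tilde u_-\kappa\,u_-^{-1},\qquad \rho'=\tilde\phi^{-1}\rho\,\phi=\tilde u_+^{-1}\tau^{-1}\kappa\,u_+ .
\]
These are meromorphic automorphisms of $E$ and $E'$, holomorphic away from the $Z_i$. At $p\in Z_i$, the only possible pole of $\tilde w_-^{-1}\rho\,w_-$ is in the entry $\kappa_i\tilde\gamma/\tilde\alpha-\kappa_{i+1}\gamma/\alpha$. We have $\tilde\alpha=\tau_i\alpha$, and $\Delta(p)=-\beta_p\gamma(p)$ gives $\tilde\gamma(p)=\tau_i\tau_{i+1}\gamma(p)/c_i$. So this entry is holomorphic. As $\phi$ and $\tilde\phi$ are invertible at $p$, $\rho'$ is holomorphic there too. Both bundles are simple, so $\rho$ and $\rho'$ are scalars, and $\tilde\phi$ is a multiple of $\phi$.
\end{pf}

\begin{stmt}{Lemma}{3.7}
For $a,b\ge1$, the varieties $\cH_a\times\cH_b$ and $\cH_{a+b}$ are birationally symplectomorphic.
\end{stmt}

\begin{pf}
Take $N=2$ and $d=1$. Let $\cL_a$ and $\cL_b$ be leaves with exponents $(0,1)$ on disjoint sets of $2a$ and $2b$ points. Let $\cL_{a+b}$ be the leaf with these exponents on the union. By Proposition 3.6, the three leaves are birationally symplectomorphic to $\cH_a$, $\cH_b$ and $\cH_{a+b}$.

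The composition map $\cL_a\times\cL_b\to\cL_{a+b}$ is Poisson, since the Sklyanin bracket is multiplicative [HP, \S2.4]. It is injective: the image of $\phi_1$ agrees with that of $\phi_1\phi_2$ near the first set of points, and with $E$ elsewhere. The dimensions agree, so it is birational.
\end{pf}

Combining the last two statements, we obtain:

\begin{stmt}{Theorem}{3.8}
For all coprime $N$ and $d$ and all exponents, the leaf $\cL$ is birationally symplectomorphic to $\Hilb_g(\Sigma\times\C^*)/\!/\C^*$, where $\dim\cL=2g-2$.
\end{stmt}

\section*{4. Spectral curves and separation of variables}

Let $\pi:Y\to\Sigma$ be the complement of the zero section in $\cO(D)$, with fibre coordinate $\lambda$. Let $Y^\circ$ be its part over $\Sigma-X$. For $\phi\in\hL$, the polynomial
\[
f=\det(\lambda-\phi)=\lambda^N+a_1\lambda^{N-1}+\dots+a_N
\]
has $a_i\in H^0(\cO(iD-X_i))$, with $a_N$ fixed. The polynomials of this form make up an affine space $B$ of dimension $n$. We write $\widetilde B$ for the affine space of dimension $n+1$ in which $a_N$ may also be rescaled.

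Call the leaf {\it exceptional} if $X$ is one point $x$, the exponents are $(0,1,\dots,1,2)$, and $D\sim x$. Its spectral curves are all reducible. We exclude this case until 4.d.

\sub{4.a. The general spectral curve.}

\begin{stmt}{Lemma}{4.1}
For $f$ in a nonempty open subset $B^\circ\subset B$, the following hold.
\begin{itemize}
\item[a)] Near $x\in X$ the roots of $f$ are $\lambda_i=\zeta^{\mu_{x,i}}v_i$, with $v_i$ holomorphic units. If $i\ne j$ and $\mu_{x,i}=\mu_{x,j}$, then $v_i(x)\ne v_j(x)$.
\item[b)] The curve $f=0$ is smooth in $Y^\circ$.
\item[c)] Its complete normalisation $S_f$ is connected, of genus $g$.
\end{itemize}
\end{stmt}

\begin{pf}
We first claim that if $\mu_{x,i}<\mu_{x,i+1}$, then $\cO(iD-X_i)$ has a section not vanishing at $x$. This is clear unless $n_i=1$. In that case (2.2) and concavity force $i\in\{1,N-1\}$ and $n_1=\dots=n_{N-1}=1$. Then $X_j=(j-1)x_1$ for $0<j<N$, and $X_N=(N-1)x_1+x_2$, for two points $x_1,x_2$ which may coincide. The cases to check are $\cO(D)$ at $x_1$ and $\cO(x_1+x_2-D)$ at $x_2$. Either fails only if $D\sim x_1$. Then $X_N\sim ND$ gives $x_2=x_1$, and the leaf is exceptional. This proves the claim.

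So for general $f$, the Newton polygon at $x$ has slopes $\mu_{x,i}$. Each edge has an endpoint $i$ with $0<i<N$. The corresponding end coefficient of the edge polynomial varies freely, and independently of the others. Hence the general edge polynomial has distinct nonzero roots, and Hensel's lemma gives a).

The variety $\{(f,y)\in B\times Y^\circ:f(y)=0\}$ is smooth. Indeed, at a point $y$, either some $a_i$ with $0<i<N$ can be varied, or $\partial_\lambda f=N\lambda^{N-1}\ne0$. Generic smoothness gives b).

Suppose that $f=f_1f_2$, with monic factors of positive degrees $N_1,N_2$. Let $I_1(x),I_2(x)$ index their roots at $x$. The constant terms of the factors vanish only on $X$, so $\sum_x\sum_{i\in I_s(x)}\mu_{x,i}=N_sk$ for $s=1,2$. By b), their resultant also vanishes only on $X$. By a), with sums over $x$, $i\in I_1(x)$ and $j\in I_2(x)$,
\[
\sum\min(\mu_{x,i},\mu_{x,j})=N_1N_2k=\sum\tfrac12(\mu_{x,i}+\mu_{x,j}).
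\]
This makes all the exponents at each $x$ equal, a contradiction. So $S_f$ is connected. It is unramified over $X$. Counting the zeros of the discriminant outside $X$, we find that its ramification divisor has degree $N(N-1)k-2\sum_{i<N}\deg X_i=2n$.
\end{pf}

The curves $S_f$ form a smooth projective family: over $x\in X$, one uses the coordinate $\lambda/\zeta^j$ on the sheets of exponent $j$. Let $R_{x,j}\subset S_f$ be the sum of the points over $x$ on those sheets. The greatest common divisor of the degrees of the $R_{x,j}$ is $m$. By rescaling $\lambda$, the same statements hold over an open subset $\widetilde B^\circ$ of $\widetilde B$.

\sub{4.b. Abelianisation.} We need the direct image of a general line bundle on $S_f$ to be stable. This is known for general covers [CLV], but our covers are special. Let $\Nm:J(S_f)\to\Pic^0\Sigma$ be the norm map, and $P_f$ its kernel.

\begin{stmt}{Lemma}{4.2}
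Let $\Sigma'$ be an elliptic curve. An algebraic family of homomorphisms $u_f:J(S_f)\to\Sigma'$, defined over a nonempty open subset of $\widetilde B^\circ$, has the form $c\circ\Nm$ for a homomorphism $c$.
\end{stmt}

\begin{pf}
Choose $f$ in the open set and $q\in S_f\cap Y^\circ$. Since $\dim\widetilde B\ge2$, there is a line $f+th$ in $\widetilde B$ all of whose curves pass through $q$. A general $p\in Y$ lies on exactly one of them. So $p\mapsto u_{f+th}(p-q)$ is a rational map from $Y$ to $\Sigma'$. It is constant on the fibres of $\pi$, and hence equals $c\circ\pi$ up to translation. Thus $u_{f+th}=c\circ\Nm$ for general $t$. By rigidity of homomorphisms, this holds over the whole open set.
\end{pf}

Let $P_f^0$ be the identity component of $P_f$. The quotient $J(S_f)/P_f^0$ is the cover of $\Sigma$ given by the sublattice $\pi_*H_1(S_f,\mathbb Z)$, which does not depend on $f$. Applying the lemma to the quotient map shows that $P_f$ is connected.

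Let $T_e\to B^\circ$ be the family of fibres of $\Nm:\Pic^eS_f\to\Pic^e\Sigma$ over a fixed point. It is a family of torsors under the $n$-dimensional abelian varieties $P_f$. Twisting by $\pi^*\Pic^0\Sigma$ shows that it does not depend on the point chosen.

\begin{stmt}{Proposition}{4.3}
The map $L\mapsto(\pi_*L,\lambda)$ is a birational isomorphism $T_{d+n}\dashrightarrow\hL$ over $B$. In particular $\hL$ is irreducible.
\end{stmt}

\begin{pf}
If $\deg L=d+n$, then $\pi_*L$ has rank $N$ and degree $d$. Suppose it is unstable for general $f\in\widetilde B^\circ$ and general $L$. The maximal destabilising subbundle then has some rank $r$ with $0<r<N$, and its determinant is a rational function of $(f,L)$. On each $\Pic^{d+n}S_f$ this is a morphism to $\Pic\Sigma$, whose linear part is $c\circ\Nm$ by Lemma 4.2. Twisting $L$ by $\pi^*\eta$ multiplies the determinant by $\eta^r$. So $Nc=r$ in $\End\Sigma$, which is impossible. Thus $\pi_*L$ is stable in general. By twisting and rescaling, the same holds on $T_{d+n}$.

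We have $\det\pi_*L=\Nm L\otimes\det\pi_*\cO_{S_f}$. The last factor is constant, because $B$ is rational. So we can choose $T_{d+n}$ so that $\pi_*L\cong E$ in general. By Lemma 4.1, multiplication by $\lambda$ has exponents $\mu$ and characteristic polynomial $f$. The pair $(\pi_*L,\lambda)$ determines $f$ and $L$. Since $T_{d+n}$ is irreducible of dimension $2n$, it maps birationally onto a component of $\hL$. This component is stable under the $N$-th roots of unity, which permute the components transitively.
\end{pf}

\sub{4.c. The form on spectral data.} The line bundles of degree $g$ with at least two sections form a locus of dimension $g-2$. So a general point of $T_g$ is represented by a unique divisor $p_1+\dots+p_g$, with $p_\nu=(z_\nu,\lambda_\nu)$. For fixed $f$, the divisor $\sum z_\nu$ is then a general member of a fixed linear system, by a count of dimensions. In particular the $z_\nu$ are distinct, and avoid $X$ and the branch points.

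\begin{stmt}{Proposition}{4.4}
Let $e\ne0$ be congruent to $d$ modulo $m$. Let $R$ be an integer combination of the $R_{x,j}$ of degree $d+n-eg$. Under the finite map $T_g\to T_{d+n}$ given by $L=\cO(R+e\sum p_\nu)$, the symplectic form becomes
\[
\omega=e\sum_{\nu=1}^g\delta\log\lambda_\nu\wedge\delta z_\nu. \tag{4.5}
\]
\end{stmt}

\begin{pf}
Such an $R$ exists because $m\mid n$. For families of invertible matrices $G,C$, put $\theta=G^{-1}\delta G$ and
\[
\Omega(G,C)=\tr(\theta\wedge C\theta C^{-1})-\tr\big(\theta\wedge(\delta C\,C^{-1}+C^{-1}\delta C)\big). \tag{4.6}
\]
Expanding $(GH)^{-1}\delta(GH)=H^{-1}\theta H+H^{-1}\delta H$ gives
\[
\Omega(GH,\Lambda)=\Omega(G,H\Lambda H^{-1})+\Omega(H,\Lambda). \tag{4.7}
\]

Work over a small open set of parameters. Let $s$ be a family of meromorphic sections of $L$ with divisor $R+e\sum p_\nu$, viewed as sections of $E=\pi_*L$. Let $G$ be the matrix with columns $s,\phi s,\dots,\phi^{N-1}s$. Then $\phi=GCG^{-1}$, where $C$ is the companion matrix of $f$. The expression $\Omega=\Omega(G,C)$ does not depend on the frames of $E$ and $\cO(D)$, so it is a meromorphic function on $\Sigma$. Away from $X$ and the $z_\nu$, the curve is smooth in $Y$ and $s$ generates $L$. There $G$ and $C$ are holomorphic and invertible, even at the branch points, and so $\Omega$ is holomorphic.

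Near a point of $X$ or a point $z_\nu$, the cover is unramified. Let $\Lambda=\diag(\lambda_i)$ be the matrix of eigenvalues. Let $H$ be the inverse Vandermonde matrix, so that $C=H\Lambda H^{-1}$. The columns of $\Psi=GH$ are the components of $s$ on the sheets. Hence $\Psi=\Psi_0\sigma$, where $\Psi_0$ is holomorphic and invertible, and $\sigma$ is the diagonal matrix recording the zeros and poles of $s$.

If $l_j$ are the Lagrange interpolation polynomials of the $\lambda_i$, then $(H^{-1}\delta H)_{ij}=-l_j'(\lambda_i)\,\delta\lambda_i$. Also $l_j'(\lambda_i)\,l_i'(\lambda_j)=-(\lambda_i-\lambda_j)^{-2}$ for $i\ne j$. So
\[
\Omega(H,\Lambda)=\sum_{i<j}\frac{\lambda_i+\lambda_j}{\lambda_i-\lambda_j}\,\delta\log\lambda_i\wedge\delta\log\lambda_j. \tag{4.8}
\]
This is holomorphic at the $z_\nu$, and along $X$ by Lemma 4.1 a). By (4.7), $\Omega$ has the same residues as $\Omega(\Psi,\Lambda)$ at these points.

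At $x\in X$, the matrix $\sigma$ does not depend on the parameters. So $\xi'=\delta\Psi\,\Psi^{-1}$ and $\xi=\xi'+\Psi(\delta\log\Lambda)\Psi^{-1}$ are holomorphic, and they satisfy $\delta\phi=\xi\phi-\phi\xi'$. The difference
\[
\Omega(\Psi,\Lambda)-\tr(\xi\wedge\phi\xi'\phi^{-1})=\tr(\delta\log\Lambda\wedge\Psi_0^{-1}\delta\Psi_0)
\]
is holomorphic. By Lemma 2.3 and the residue theorem,
\[
2\omega=\sum_{x\in X}\res_x\Omega\,dz=-\sum_\nu\res_{z_\nu}\Omega\,dz .
\]
At $z_\nu$ we have $\sigma=\diag((z-z_\nu)^e,1,\dots,1)$, where the first sheet is that of $p_\nu$. By (4.7), $\Omega(\Psi,\Lambda)$ differs by a holomorphic term from
\[
\Omega(\sigma,\Lambda)=-2\tr(\sigma^{-1}\delta\sigma\wedge\delta\log\Lambda).
\]
Its residue is $2e\,\delta z_\nu\wedge\delta\log\lambda(p_\nu)$, which gives (4.5).
\end{pf}

\sub{4.d. The exceptional leaf.} Here $g=N$ and $m=1$. Trivialise $\cO(D)=\cO(x)$ by its canonical section. Then $\phi$ is a meromorphic endomorphism with exponents $(-1,0,\dots,0,1)$ at $x$, and $f$ has constant coefficients. If its roots $\lambda_1,\dots,\lambda_N$ are distinct, the spectral curve is a disjoint union of $N$ copies of $\Sigma$. Choose a point $(z_\nu,\lambda_\nu)$ on each copy, with $z_\nu\neq x$.

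Write $d=qN+r$ with $0<r<N$. Define a bundle $V$ inside $K[\lambda]/(f)=K^N$ as follows. Away from $x$ it is $\bigoplus\cO(z_\nu)$. At $x$ it has the basis
\[
\zeta^{-q}\lambda^i\quad(0\le i<r),\qquad \zeta^{1-q}\lambda^i\quad(r\le i<N).
\]
Then $\det V=\cO(\sum z_\nu+(d-N)x)$. The quotient $(V+\lambda V)/V$ has length one and $\det\lambda$ is a unit. So multiplication by $\lambda$ has the required exponents.

The general $V$ is stable. Otherwise, the determinant of its maximal destabilising subbundle $F$ would be a symmetric rational function of the $(z_\nu,\lambda_\nu)$. It would therefore equal $c(\sum z_\nu)$ up to translation, with $c\in\End\Sigma$. Twisting $V$ by $\eta\in\Pic^0\Sigma$ translates each $z_\nu$ by $\eta$. So $Nc=\rk F$, which is impossible.

The $\lambda_\nu$-eigenbundle of $V$ is $\cO(z_\nu+(q-1)x)$, so $(V,\lambda)$ determines the points. As in Proposition 4.3, $\hL$ is irreducible, and it is birational to the variety of such tuples with $\sum z_\nu$ and $\prod\lambda_\nu$ fixed.

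Formula (4.5) holds with $e=1$. To see this, take $s=1$ in the preceding proof. Only the computation at $x$ changes. There $G=G_0\diag(\zeta^q,\dots,\zeta^q,\zeta^{q-1},\dots,\zeta^{q-1})$, with $G_0$ holomorphic and invertible. Only the last column of $C^{-1}\delta C$ is nonzero, so $\chi=GC^{-1}\delta C\,G^{-1}$ is holomorphic. So is $\xi=\delta G\,G^{-1}$. With $\xi'=\xi-\chi$ we have
\[
\delta\phi=\xi\phi-\phi\xi',\qquad \tr(\xi\wedge\phi\xi'\phi^{-1})=\Omega+\tr(\xi\wedge\chi).
\]
Hence $2\omega=\res_x\Omega\,dz$, as before.

\sub{4.e. Integrability and separation.} By a {\it separation of variables} we mean a rational map which assigns to $\phi\in\hL$ an unordered $g$-tuple of points $p_\nu$ on its spectral curve, with two properties. The divisor $\sum\pi(p_\nu)$ lies in a fixed linear system, and the general $\phi$ is determined by its curve and its tuple. No condition on the symplectic form is imposed.

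\begin{stmt}{Theorem}{4.9}
Let $\cL$ be any leaf.
\begin{itemize}
\item[a)] The map $\hL\to B$ is dominant. Its general fibre is Lagrangian and is birational to an abelian variety, on which the flows of the spectral invariants are linear.
\item[b)] If $d\equiv\pm1\pmod m$, there is a separation of variables with $\omega=\pm\sum\delta\log\lambda_\nu\wedge\delta z_\nu$. It induces a birational isomorphism from $\cL$ to $\Hilb_g(Y)/\!/\C^*$.
\end{itemize}
\end{stmt}

\begin{pf}
For the exceptional leaf, everything follows from 4.d. For the others, use Propositions 4.3 and 4.4.

The form (4.5) vanishes when $f$ is fixed, since each $p_\nu$ then moves on a curve. Contract it with a variation $h$ of $f$, keeping the $z_\nu$ fixed. On the fibre, the result is the sum over the $p_\nu$ of the differential $-e\,h\,dz/(\lambda\partial_\lambda f)$. This differential is holomorphic on $S_f\cap Y^\circ$. On a sheet of exponent $j$ over $x\in X$, its denominator has order $\sum_i\min(j,\mu_{x,i})$, and its numerator has at least that order. So $\omega$ identifies the tangent space of $B$ with the invariant one-forms on the fibre. The Hamiltonian vector fields of functions on $B$ are therefore invariant. This proves a).

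For b), take $e=\pm1$. Then $T_g\to T_{d+n}$ is an isomorphism, and we obtain the separation. By (4.5), the induced map to $\Hilb_g(Y)/\!/\C^*$ is generically finite. The polynomials in $\widetilde B$ vanishing on a general tuple form an affine subspace. If it had positive dimension, rescaling its members into $B$ would give a fibre of positive dimension. So the tuple determines its curve. Hence the tuple up to scale determines $\phi$ up to scale.
\end{pf}

\noindent{\sc Remark.} For arbitrary $d$, Proposition 4.4 separates the variables on a finite cover of the leaf.

\section*{5. The obstruction}

We now show that the congruence in Theorem 4.9 is necessary. Since $d$ is prime to $m$, it holds automatically for $m\le2$. So we assume that $m\ge3$, and in particular the leaf is not exceptional.

\begin{stmt}{Proposition}{5.1}
Let $e\ne0$, and let $F:T_e\to T_{e'}$ be a morphism over a nonempty open subset of $B^\circ$. Then the linear part of $F$ is multiplication by an integer $u$, and $e'\equiv ue\pmod m$.
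\end{stmt}

\begin{pf}
Fix $f$ in the open set. Write $S=S_f$ and $P=P_f$, and let $u\in\End P$ be the linear part of $F$. Let $\Gamma\subset\Pic S$ be generated by $\pi^*\Pic\Sigma$ and the $R_{x,j}$. All degrees in $\Gamma$ are divisible by $m$, and $\Gamma/\pi^*\Pic^0\Sigma$ is countable.

Let $W$ be the vector space of differences of elements of $B$. We have $m<N$, and $X_i=0$ for $i\le m$. So $W$ contains $H^0(\cO(mD))\lambda^{N-m}$ and $H^0(\cO((m-1)D))\lambda^{N-m+1}$. As $mD$ is very ample, $W$ has no base points in $Y^\circ$ and maps $S$ birationally onto its image. The zeros $p_1,\dots,p_s$ of a general $h\in W$ on $S\cap Y^\circ$ thus form a general hyperplane section. Its monodromy group is the full symmetric group [ACGH, III.1]. So the variety $I$ of ordered tuples $(h,p_1,\dots,p_s)$ is irreducible, and each pair $(p_i,p_j)$ with $i\ne j$ maps it dominantly to $S\times S$.

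By the claim in the proof of Lemma 4.1, for general $h$ the edge polynomials of $h$ and $f$ along each edge are coprime. This has two consequences. First, $h$ has constant order along each $R_{x,j}$. So $\sum p_i$ has a constant class, which lies in $\Gamma$, and $m\mid s$. Second, the edge polynomials of $f+th$ are irreducible over $\C(t)$. So each $R_{x,j}$ is a single closed point of the curve $\mathcal S=S_{f+th}$ over $\C(t)$.

The function field of $\mathcal S$ is $\C(Y)$. Its other closed points are the base points $p_i$ and generic points of curves in $Y^\circ$. Every divisor on $Y^\circ$ is linearly equivalent to one pulled back from $\Sigma-X$. Hence every divisor class on $\mathcal S$ is a combination of the $p_i$, the $R_{x,j}$ and a pull-back from $\Sigma$. Since $\mathcal S$ has the rational point $p_1$, the same is true of every rational point of its Picard scheme.

Choose $\eta\in\Pic^0\Sigma$ so that $ep_1+\pi^*\eta$ lies in $T_e$. This is a section of $T_e$ along the line $f+th$. Apply $F$ and set $t=0$. We get
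\[
F(ep_1+\pi^*\eta)=\sum c_ip_i+\gamma,\qquad c_i\in\mathbb Z,\quad\gamma\in\Gamma,\quad \sum c_i\equiv e'\pmod m .
\]
Let $\bar J=J(S)/\pi^*\Pic^0\Sigma$. Define $v:J(S)\to\bar J$ by $v(L)=u(NL-\pi^*\Nm L)$. This kills $\pi^*\Pic^0\Sigma$, and it restricts to $Nu$ on $P$. Fixing $p_0\in S$, we obtain
\[
e\,v(p_1-p_0)=N\sum c_i(p_i-p_0)+\kappa\qquad\text{in }\bar J, \tag{5.2}
\]
where $\kappa$ belongs to a fixed countable set. For given $(c_i)$ and $\kappa$, this is a closed condition on $I$. Since $I$ is irreducible, one choice of $(c_i)$ and $\kappa$ works on all of $I$.

Interchanging $p_i$ and $p_j$, for $i,j\ge2$, shows that $N(c_i-c_j)(p_i-p_j)=0$ on $I$. Differences of points generate $\bar J\ne0$. So $c_2=\dots=c_s$; call this value $c$. As $\sum p_i$ has constant class, (5.2) now gives $ev=N(c_1-c)$ on $J(S)$. The map $P\to\bar J$ is an isogeny, so $eu=c_1-c$ in $\End P$. Thus $u$ is an integer, and
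\[
e'\equiv(c_1-c)+sc\equiv ue\pmod m .
\]
\end{pf}

\begin{stmt}{Theorem}{5.3}
A leaf admits a separation of variables if and only if $d\equiv\pm1\pmod m$.
\end{stmt}

\begin{pf}
Sufficiency is Theorem 4.9. Conversely, a separation maps the general fibre of $\hL\to B$ birationally onto a subvariety of dimension $g-1$ in the symmetric product $S_f^{(g)}$. This subvariety is not uniruled. The divisors which move in a pencil form a locus of dimension $g-1$ covered by rational curves, so the subvariety is not contained in that locus. Passing to divisor classes therefore gives a birational map $T_{d+n}\dashrightarrow T_g$ over $B$.

Over an open subset of $B$ this is an isomorphism, so $u=\pm1$ in Proposition 5.1. (Note that $d+n\neq0$, since $m\nmid d$.) Hence $n+1\equiv\pm(d+n)\pmod m$, and $m$ divides $n$.
\end{pf}

Before reduction by $\C^*$, one can also rule out all curves other than the spectral ones. Let $\mathcal M$ be the variety of pairs $(V,\phi)$, where $V$ is any stable bundle of rank $N$ and degree $d$, and $\phi:V(-D)\to V$ has exponents $\mu$. This is the analogue of the unreduced leaf of [HM1, (3.34)]. By Proposition 4.3, after twisting and rescaling, its generic fibre over $\widetilde B$ is birational to $\Pic^{d+n}S$. Here $S$ is the generic spectral curve, defined over the field $\C(\widetilde B)$.

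\begin{stmt}{Theorem}{5.4}
Suppose that $d\not\equiv\pm1\pmod m$. Then the generic fibre of $\mathcal M\to\widetilde B$ is not birational over $\C(\widetilde B)$ to the $g$-th symmetric product of any geometrically irreducible curve.
\end{stmt}

\begin{pf}
Suppose that $C$ is such a curve; we may take it smooth and projective. Comparing Albanese varieties shows that $C$ has genus $g$. So $\Pic^gC\cong\Pic^{d+n}S$, and $J(C)\cong J(S)$. The two principal polarisations differ by an automorphism $\epsilon$ of $J(S)$, which is self-adjoint and positive.

By Lemma 4.2 applied to $\Nm\circ\epsilon$, the automorphism $\epsilon$ preserves $P$. It therefore preserves the orthogonal complement $\pi^*\Pic^0\Sigma$. On $P\cong T_N$ it is an integer, by Proposition 5.1 applied to a general slice $a_N=\mathrm{const}$. On the complement it is an integer, being a self-adjoint endomorphism of an elliptic curve. Positivity and invertibility give $\epsilon=1$.

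Over a perfect field, curves of genus at least two with isomorphic polarised Jacobians are isomorphic [Mi, Corollary 12.2]. So $C\cong S$, and $\Pic^gS\cong\Pic^{d+n}S$. By Lemma 4.2, this isomorphism takes fibres of the norm to fibres of the norm. The fibre over a fixed point goes to the fibre over a fixed point, since $\widetilde B$ is rational. On a general slice we obtain $T_g\cong T_{d+n}$. Proposition 5.1 then gives $d\equiv\pm1\pmod m$, a contradiction.
\end{pf}

\noindent{\sc Remarks.} 1) Every proper divisor $m$ of $N$ occurs. Take $k=1$ and two points $x_1\ne x_2$. Let the exponents be $0$ and $1$, with multiplicities $(N-m,m)$ at $x_1$ and $(m,N-m)$ at $x_2$, and choose $D$ with $ND\sim mx_1+(N-m)x_2$. This leaf has dimension $2m(N-m)$. So all leaves of the bracket separate exactly when $d\equiv\pm1$ modulo every proper divisor of $N$. The first failure is at $N=10$, $m=5$, $d=3$.

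2) On the reduced leaf, Theorem 5.3 concerns separation on the spectral curve. We have not shown that other curves are excluded there too, as they are on $\mathcal M$.

\end{document}
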